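\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\co}{\colon}
\newcommand{\cala}{\mathcal A}
\newcommand{\calb}{\mathcal B}
\newcommand{\calc}{\mathcal C}
\newcommand{\cald}{\mathcal D}
\newcommand{\cale}{\mathcal E}
\newcommand{\caln}{\mathcal N}
\newcommand{\cals}{\mathcal S}
\newcommand{\bfK}{\mathbf K}
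\newcommand{\BF}{\mathbf B_F}
\newcommand{\LL}{\mathbb L}
\newcommand{\QW}{\mathbf{QWald}}
\newcommand{\Si}{S^\infty}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eq}{\mathrm{equiv}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ar}{\mathrm{Ar}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RBS}{RBS}

\title{Waldhausen Additivity before Group Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Waldhausen Additivity holds before group completion. For Waldhausen categories and quasicategories, the map from the $S_\bullet$ construction of $\cale(\cala,\calc,\calb)$ to the product of those of $\cala$ and $\calb$ is known to be a weak homotopy equivalence. We show that it already induces an equivalence of the $\infty$-categories that the two sides generate. On object simplicial sets it is a Joyal equivalence. Thus Yuan's partial $K$-theory is additive. The theorem persists when the maximal Kan subcomplex is replaced by an arbitrary invariant, and we deduce a universal property of partial $K$-theory. Of the three conditions that Fiore and Pieper impose on a split exact sequence we need only the second, and an example shows that without it even classical Additivity fails. As an application, the unstable $K$-theory of Clausen and Jansen splits for every triangular matrix ring.
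\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction and Statement of Results}

The Additivity Theorem of Quillen \cite[\S3]{Quillen} and Waldhausen \cite[Theorem~1.4.2]{Wald} says that $K$-theory sees only the two ends of a cofiber sequence. Fiore and Pieper \cite{FP} proved it for a Waldhausen quasicategory $\calc$ in the following form. Let $\cale(\cala,\calc,\calb)$ be the quasicategory of cofiber sequences in $\calc$ whose subobject lies in $\cala$ and whose quotient lies in $\calb$. Then the subobject and quotient functors $s$ and $q$ induce a map
\begin{equation}\label{equ:intro}
\big(\Si_\bullet\cale(\cala,\calc,\calb)\big)_\eq\longrightarrow(\Si_\bullet\cala)_\eq\times(\Si_\bullet\calb)_\eq
\end{equation}
which is an equivalence after geometric realization. The edges of the $S_\bullet$ construction are the objects of the given quasicategory, and realization makes all of them invertible. In this paper we show that Additivity does not require these inverses.

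A simplicial space $X$ generates an $\infty$-category $\cat X$, from which $|X|$ is obtained by inverting all morphisms. A map that becomes an equivalence under $\cat$ is called a {\it categorical equivalence}. Our main result, Theorem~\ref{thm:main}, states that {\it the map \eqref{equ:intro} is a categorical equivalence, and the map of object simplicial sets
\[
\fs^\infty_\bullet\cale(\cala,\calc,\calb)\longrightarrow\fs^\infty_\bullet\cala\times\fs^\infty_\bullet\calb
\]
is a Joyal equivalence.} Theorem~\ref{thm:classical} is the corresponding result for $wS_\bullet$ and $\fs_\bullet$ of classical Waldhausen categories, with no hypothesis on the weak equivalences.

The $\infty$-category generated by $(\Si_\bullet\calc)_\eq$ has one object up to equivalence. Its endomorphism monoid is Yuan's {\it partial $K$-theory} $K^\partial(\calc)$, whose group completion is $K(\calc)$ \cite{Yuan}. So we obtain
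\begin{equation}\label{equ:intro:partial}
K^\partial\big(\cale(\cala,\calc,\calb)\big)\xrightarrow{\ \simeq\ }K^\partial(\cala)\times K^\partial(\calb),
\end{equation}
and the known theorem is the group completion of \eqref{equ:intro:partial}. Group completion can lose a great deal. For vector spaces of countable dimension, $K$ is contractible, while $\pi_0K^\partial=\mathbb N\cup\{\infty\}$. For finite dimensional vector spaces over an infinite field $k$, the components of $K^\partial$ are the unstable spaces $BGL_n(k)^+$ \cite{CJ,Jansen}. On the other hand, if $\pi_0K^\partial$ is a group, as it is for stable quasicategories, then $K^\partial\simeq K$, and for such inputs \eqref{equ:intro:partial} is the known theorem.

More generally, consider a split exact sequence
\begin{equation}\label{equ:split}
\xymatrix{\cala\ar[r]^-i&\cale\ar[r]^-f\ar@/^1pc/[l]^j&\calb.\ar@/^1pc/[l]^g}
\end{equation}
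Fiore and Pieper reduce \eqref{equ:split} to the case $\cale=\cale(\cala,\calc,\calb)$, and so split its $K$-theory, under three conditions \cite[Sections~2 and~6]{FP}.
\begin{itemize}
\item[(C1)] The counit $ijE\to E$ is a cofibration for every object $E$.
\item[(C2)] The map $E\cup_{ijE}ijE'\to E'$ is a cofibration for every cofibration $E\rightarrowtail E'$.
\item[(C3)] A cofibration in $\cala$ with zero quotient is an equivalence.
\end{itemize}
We prove all of the statements above for $(j,f)\co\cale\to\cala\times\calb$ under (C2) alone. That condition cannot be dropped: Theorem~\ref{thm:counter} gives a split exact sequence which satisfies (C1) and (C3), but for which $K(\cale)\to K(\cala)\times K(\calb)$ is not an equivalence.

Our proof works with any invariant of Waldhausen quasicategories in place of $(-)_\eq$. We use this to show that {\it $K^\partial$ is initial among the product preserving invariants $G$ which receive a map from $(-)_\eq$ and for which $G(s,q)\co G(\Si_2\calc)\to G(\calc)\times G(\calc)$ is always an equivalence} (Corollary~\ref{cor:universal}). In this sense \eqref{equ:intro:partial} admits no further refinement.

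{\bf Summary of Contents.} Section~\ref{sec:recollections} collects the background. Section~\ref{sec:proof} contains the key step, Lemma~\ref{lem:key}: the two functors $\calc\to\calc^{\Delta[1]}$ that send an object to its identity and to its zero endomorphism agree on the $\infty$-categories generated by the $S_\bullet$ constructions. Additivity for cofibrations of exact functors follows by forming one pushout. Section~\ref{sec:quasi} treats split exact sequences and proves the main theorem.

In Section~\ref{sec:classical} we deduce the classical version, give the counterexample, and split the unstable $K$-theory of triangular matrix rings. Section~\ref{sec:universal} proves the universal property. Two combinatorial verifications are placed in the appendices. We do not use any earlier form of the Additivity Theorem.

{\bf Relationship to the Literature.} Additivity has been reproved and extended many times, for instance by McCarthy \cite{McCarthy}, Grayson \cite{Grayson}, Blumberg--Gepner--Tabuada \cite{BGT}, Barwick \cite{Barwick}, Hebestreit--Lachmann--Steimle \cite{HLS}, and Sarazola--Shapiro \cite{SS}. These results concern group complete $K$-theory. The usual tools are Quillen's Theorems~A and~B and simplicial homotopies, and none of these produces categorical equivalences in general. For example, the homotopy in \cite{FP} covers a contraction of $\Delta[m]$ to its last vertex.

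Partial $K$-theory was introduced in \cite{Yuan}. Jansen \cite{Jansen} identified it with the unstable $K$-theory of Clausen--Jansen \cite{CJ}, and it appears in recent work of Fisher \cite{Fisher}. To our knowledge, neither its additivity nor the universal property above has been proved before.

Several ingredients of our proof come from earlier work. The idea of proving Additivity by two-fold edgewise subdivision is Grayson's \cite{Grayson}, and his proof is the closest to ours. The pushout in Lemma~\ref{lem:theta} is the one that underlies the homotopies of \cite{Wald}, \cite{McCarthy}, and \cite{FP}. The case of a simplex in Proposition~\ref{prop:anodyne} goes back to Liu--Zheng \cite[Section~4]{LZ}, and related comparisons are in Raptis--Steimle \cite{RS} and in \cite{Fisher}. The new step is to use this proposition in place of the homeomorphism $|\sd X|\cong|X|$. The group complete counterparts of our universal property are due to \cite{BGT} and \cite{Barwick}. The formal passage from Additivity to a universal property is modelled on the group complete case, compare \cite{HLS}.

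\section{Recollections about Waldhausen Quasicategories and Categorical Equivalences}\label{sec:recollections}

We fix notation and state the facts that we take from the literature. The quasicategory of spaces is denoted by $\cals$, and limits and colimits in a quasicategory are meant in the sense of \cite{HTT}.

\subsection{Waldhausen Quasicategories and Their Invariants}

A {\it Waldhausen quasicategory} \cite{Barwick,FP} is a small quasicategory with a zero object $\ast$ and a class of morphisms called {\it cofibrations}. This class is closed under homotopy and composition, and it contains the equivalences and all maps out of zero objects. Pushouts of cofibrations along arbitrary maps are required to exist and to be cofibrations. A functor is {\it exact} if it preserves zero objects, cofibrations, and pushouts along cofibrations. The coproduct $\vee\co\calc\times\calc\to\calc$ is an example. We write $\QW$ for the ordinary category of Waldhausen quasicategories and exact functors.

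A {\it Waldhausen equivalence} is an exact functor with an exact inverse up to natural equivalence. Equivalently, it is an exact equivalence of quasicategories that reflects cofibrations \cite[Appendix~1]{FP}. For a simplicial set $K$ we give $\calc^K$ the vertexwise cofibrations. Pushouts along these are computed vertexwise. Let $\calc(k,w)\subseteq\calc^{\Delta[k]}$ be full on the strings of equivalences. The constant diagram functor $\calc\to\calc(k,w)$ is a Waldhausen equivalence \cite[Section~4]{FP}.

\begin{definition}[$\Si_\bullet$ Construction]
Let $\Ar[n]\subseteq[n]\times[n]$ be the poset of pairs $(x,y)$ with $x\le y$. Then $\Si_n\calc\subseteq\calc^{N\Ar[n]}$ is full on the diagrams $X$ with the following properties. Each $X(x,x)$ is a zero object, and for $x\le y\le z$ the map $X(x,y)\to X(x,z)$ is a cofibration whose square with $X(y,y)\to X(y,z)$ is a pushout. A morphism $X\to X'$ is a {\it cofibration} if the maps
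\begin{equation}\label{equ:latching}
X(0,y)\cup_{X(0,y-1)}X'(0,y-1)\longrightarrow X'(0,y),\qquad 1\le y\le n,
\end{equation}
are cofibrations. The set of vertices of $\Si_n\calc$ is denoted by $\fs^\infty_n\calc$.
\end{definition}

We use the following standard properties, see \cite[Section~4]{FP} and \cite[Sections~1.1 and~1.3]{Wald}. Restriction makes $\Si_\bullet\calc$ a simplicial object in $\QW$, and the evaluation functors $\Si_n\calc\to\calc$ are exact. Each $\Si_n$ preserves finite products and Waldhausen equivalences. The functors $\Si_0\calc\to\ast$ and $\ev_{(0,1)}\co\Si_1\calc\to\calc$ are Waldhausen equivalences. Finally,
\begin{equation}\label{equ:exponent}
\Si_n(\calc^K)\cong(\Si_n\calc)^K
\end{equation}
in $\QW$, since on both sides every condition is tested at the vertices of $K$.

\begin{definition}[Invariant]
An {\it invariant} is a functor $F\co N\QW\to\cals$ that takes Waldhausen equivalences to equivalences.
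\end{definition}

The basic example is the maximal Kan subcomplex $\calc\mapsto\calc_\eq$. Any functor from Barwick's $\infty$-category of Waldhausen $\infty$-categories to spaces also gives an invariant.

\begin{lemma}\label{lem:natural}
Let $\Phi$ be a functor from $\QW$ to an ordinary category that inverts Waldhausen equivalences. If $T_0,T_1\co\calc\to\cald$ are naturally equivalent exact functors, then $\Phi(T_0)=\Phi(T_1)$.
\end{lemma}
\begin{proof}
A natural equivalence is an exact functor $h\co\calc\to\cald(1,w)$ with $\ev_0h=T_0$ and $\ev_1h=T_1$. Both evaluations are retractions of the Waldhausen equivalence $\cald\to\cald(1,w)$, so $\Phi(\ev_0)=\Phi(\ev_1)$.
\end{proof}

\subsection{Categorical Equivalences and Partial $K$-Theory}

The Rezk nerve identifies $\infty$-categories with the complete Segal spaces among all simplicial spaces \cite{Rezk,JT}. We write $\cat$ for its left adjoint. A map of simplicial spaces is a {\it categorical equivalence} if $\cat$ inverts it. Such maps are closed under colimits. They induce equivalences of geometric realizations, because constant simplicial spaces are complete Segal spaces.

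\begin{proposition}[Rezk, Joyal--Tierney]\label{prop:cat}\leavevmode
\begin{enumerate}
\item\label{cat:products} The functor $\cat$ preserves finite products \cite[Theorem~7.2]{Rezk}.
\item\label{cat:Segal} For a Segal space $X$, the unit $X\to\cat X$ is fully faithful and essentially surjective \cite[Theorem~7.7]{Rezk}.
\item\label{cat:Joyal} A map of simplicial sets is a Joyal equivalence if and only if it is a categorical equivalence of levelwise discrete simplicial spaces \cite[Theorem~4.11]{JT}.
\end{enumerate}
\end{proposition}

We regard a bisimplicial set $X$ as the simplicial space $[n]\mapsto X_{n,\bullet}$, where $n$ will always be the $S_\bullet$ degree. We call the simplicial sets $X_{\bullet,k}$ its {\it rows}. As a simplicial space, $X$ is the colimit of its rows over $\Delta^{\mathrm{op}}$. So \ref{cat:Joyal} gives the following.

\begin{corollary}[Categorical Realization Lemma]\label{cor:rows}
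A map of bisimplicial sets that is a Joyal equivalence on each row is a categorical equivalence.
\end{corollary}

A simplicial space $X$ is {\it reduced} if $X_0$ is contractible. It is a {\it monoid} if, in addition, the Segal maps $X_n\to(X_1)^n$ are equivalences. The inclusion of monoids into simplicial spaces has a left adjoint $\LL$.

\begin{definition}[Partial $K$-Theory, Section~4 of \cite{Yuan}]
The {\it partial $K$-theory} $K^\partial(\calc)$ is the monoid $\LL\big((\Si_\bullet\calc)_\eq\big)$. We use the same symbol for its underlying space, the term in degree~$1$.
\end{definition}

\begin{lemma}\label{lem:monoid}
If $X$ is reduced, then $\LL X$ is naturally equivalent to the endomorphism monoid of the base point of $\cat X$. Hence, on reduced simplicial spaces, $\LL$ preserves finite products and inverts categorical equivalences.
\end{lemma}
\begin{proof}
Let $Y$ be a complete Segal space and $y\in Y_0$. The fiber $Y^y$ of $Y\to\mathrm{cosk}_0Y$ over $y$ is the endomorphism monoid of $y$. Since $X$ is reduced, $\Map(X,\mathrm{cosk}_0Y)\simeq Y_0$, and the fiber of $\Map(X,Y)\to Y_0$ over $y$ is $\Map(X,Y^y)$. The same holds for $\LL X$, and $\Map(\LL X,Y^y)\simeq\Map(X,Y^y)$. Thus $X\to\LL X$ is a categorical equivalence. The first claim follows by applying Proposition~\ref{prop:cat}~\ref{cat:Segal} to $\LL X$, and the second then follows from Proposition~\ref{prop:cat}~\ref{cat:products}.
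\end{proof}

\section{Proof of Additivity before Group Completion}\label{sec:proof}

In this section we prove Additivity for an arbitrary invariant $F$. Put
\[
\BF\calc:=\cat\big(F(\Si_\bullet\calc)\big).
\]
We regard $\BF$ as a functor from $\QW$ to the homotopy category of $\infty$-categories, so an equation between its values on morphisms asserts a natural equivalence of functors. Since $\BF$ inverts Waldhausen equivalences, Lemma~\ref{lem:natural} applies to it.

We need two ways of subdividing a simplicial set.

\begin{notation}[Edgewise Subdivision and Arrow Subdivision]\label{not:subdivision}
The {\it edgewise subdivision} of a simplicial set $K$ is given by $(\sd K)_m=K([m]\star[m])=K_{2m+1}$. Let $\lambda,\rho\co[m]\to[2m+1]$ be the inclusions of the two halves, so $\lambda(x)=x$ and $\rho(x)=m+1+x$.

The {\it arrow subdivision} $P$ is the colimit preserving endofunctor of simplicial sets with $P\Delta[n]=N\Ar[n]$. An $m$-simplex of $N\Ar[n]$ is a pair of monotone maps $\alpha,\beta\co[m]\to[n]$ with $\alpha\le\beta$. So an $m$-simplex of $PK$ is a class $[\xi;\alpha,\beta]$ with $\xi\in K_n$ and $\alpha\le\beta\co[m]\to[n]$. The relations and the simplicial operators are
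\[
[\psi^*\xi;\alpha,\beta]=[\xi;\psi\alpha,\psi\beta],\qquad\varphi^*[\xi;\alpha,\beta]=[\xi;\alpha\varphi,\beta\varphi].
\]
There are natural simplicial maps
\[
K\xrightarrow{\ \delta\ }PK\xleftarrow{\ u\ }\sd K,\qquad\delta(\xi)=[\xi;\Id,\Id],\quad u(\xi)=[\xi;\lambda,\rho].
\]
\end{notation}

\begin{proposition}\label{prop:anodyne}
For every simplicial set $K$, the map $u\co\sd K\to PK$ is inner anodyne. In particular, it is a Joyal equivalence.
\end{proposition}

The proof is in Section~\ref{sec:appendix1}. For $K=\Delta[1]$ we have $PK=\Delta[2]$, the map $u$ is the inner horn, and $\delta$ is the remaining edge.

\begin{notation}[Identity Arrows and Zero Arrows]
Let $\calc$ be a Waldhausen quasicategory, and let $c\co\calc\to\calc^{\Delta[1]}$ be the constant diagram functor. Let $\caln\subseteq\calc^{\Delta[2]}$ be full on the diagrams $X_0\to X_1\to X_2$ in which $X_1$ is a zero object, with vertexwise cofibrations. Restriction to the long edge and to its endpoints defines exact functors
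\[
\ell\co\caln\to\calc^{\Delta[1]},\qquad\pi=(\ev_0,\ev_2)\co\caln\to\calc\times\calc.
\]
The functor $\pi$ is surjective on objects and reflects cofibrations. It is fully faithful because the space of maps $X\to X'$ in $\caln$ is
\[
\Map(X_0,X_0')\times_{\Map(X_0,X_1')}\Map(X_1,X_1')\times_{\Map(X_1,X_2')}\Map(X_2,X_2'),
\]
and the three inner terms are contractible. Hence $\pi$ is a Waldhausen equivalence. Choose an inverse $\pi^{-1}$ and put
\[
z:=\ell\circ\pi^{-1}\circ\mathrm{diag}\co\calc\to\calc^{\Delta[1]}.
\]
Thus $c(X)$ is the identity of $X$, and $z(X)$ is the zero map $X\to X$.
\end{notation}

\begin{lemma}[The Identity Arrow Agrees with the Zero Arrow]\label{lem:key}
For every invariant $F$ and every Waldhausen quasicategory $\calc$, we have $\BF(c)=\BF(z)$.
\end{lemma}
\begin{proof}
The main task is to factor $\BF(c)$ through $\BF(\ell)$. This involves $F$ only on the small full subcategory of $\QW$ spanned by the objects $\Si_n\calc$, $\Si_n(\calc^{\Delta[1]})$, and $\Si_n\caln$. There $F$ is equivalent to a strict functor to simplicial sets \cite[Proposition~4.2.4.4]{HTT}, so we may assume that it is one. We then have bisimplicial sets
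\[
\mathsf X=F(\Si_\bullet\calc),\qquad\mathsf Y=F\big(\Si_\bullet(\calc^{\Delta[1]})\big),\qquad\mathsf Z=F(\Si_\bullet\caln).
\]
Apply $P$ and $\sd$ to each row of $\mathsf X$. We construct a strictly commutative diagram
\begin{equation}\label{equ:key}
\begin{array}{c}
\xymatrix@C=3pc{\mathsf X\ar[r]^-\delta\ar[dr]_{c_*}&P\mathsf X\ar[d]^H&\sd\mathsf X\ar[l]_-u\ar[d]^G\\&\mathsf Y&\mathsf Z.\ar[l]^{\ell_*}}
\end{array}
\end{equation}

{\bf Definition of $H$.} For $\alpha\le\beta\co[m]\to[n]$, consider the monotone map
\[
\Ar[m]\times[1]\to\Ar[n],\qquad(x,y,0)\mapsto(\alpha x,\alpha y),\quad(x,y,1)\mapsto(\beta x,\beta y).
\]
Restriction along it is a functor
\[
H_{\alpha,\beta}\co\Si_n\calc\to(\Si_m\calc)^{\Delta[1]}\cong\Si_m(\calc^{\Delta[1]}).
\]
It is exact by \eqref{equ:exponent}, since its two components $\alpha^*$ and $\beta^*$ are exact. The formula gives $H_{\alpha,\beta}\circ\psi^*=H_{\psi\alpha,\psi\beta}$ and $\varphi^*\circ H_{\alpha,\beta}=H_{\alpha\varphi,\beta\varphi}$. Therefore
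\[
H[\xi;\alpha,\beta]:=F(H_{\alpha,\beta})(\xi)
\]
is a well defined map of bisimplicial sets. Since $H_{\Id,\Id}=\Si_m(c)$, we have $H\delta=c_*$.

{\bf Definition of $G$.} Consider the map $\Ar[m]\times[2]\to\Ar[2m+1]$ given by
\[
(x,y,0)\mapsto(\lambda x,\lambda y),\qquad(x,y,1)\mapsto(\lambda y,\lambda y),\qquad(x,y,2)\mapsto(\rho x,\rho y).
\]
It is monotone because $\lambda x\le\lambda y\le\rho x\le\rho y$, and it is natural in $[m]$. Restriction along it is a functor $\Si_{2m+1}\calc\to(\Si_m\calc)^{\Delta[2]}$. Its outer components are $\lambda^*$ and $\rho^*$. Its middle component takes values in zero objects, since it only involves diagonal entries. So it defines an exact functor $G_m\co\Si_{2m+1}\calc\to\Si_m\caln$. The maps $F(G_m)$ assemble to $G$. By construction $\Si_m(\ell)\circ G_m=H_{\lambda,\rho}$, so $\ell_*G=Hu$.

{\bf Conclusion.} By Proposition~\ref{prop:anodyne} and Corollary~\ref{cor:rows}, the map $u$ in \eqref{equ:key} is a categorical equivalence. Hence
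\[
\BF(c)=\BF(\ell)\circ\kappa,\qquad\text{where }\kappa:=\cat(G)\circ\cat(u)^{-1}\circ\cat(\delta).
\]
To identify $\kappa$, compose this equation with $\BF$ of $(\ev_0,\ev_1)\co\calc^{\Delta[1]}\to\calc\times\calc$. The result is $\BF(\mathrm{diag})=\BF(\pi)\circ\kappa$. Thus $\kappa=\BF(\pi^{-1}\circ\mathrm{diag})$, and $\BF(c)=\BF(z)$.
\end{proof}

We next pass from the arrow quasicategory to the cofibration sequences of exact functors of \cite[Section~1.3]{Wald}.

\begin{definition}[Cofibration of Exact Functors]
A natural transformation $T'\Rightarrow T$ between exact functors $\calc\to\cald$ is a {\it cofibration of exact functors} if, for every cofibration $X\rightarrowtail X'$, the map
\begin{equation}\label{equ:corner}
TX\cup_{T'X}T'X'\longrightarrow TX'
\end{equation}
is a cofibration. Taking $X=\ast$ shows that all components of $T'\Rightarrow T$ are cofibrations. We write $T/T'$ for the pushout of $\ast\Leftarrow T'\Rightarrow T$ in $\cald^\calc$.
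\end{definition}

\begin{lemma}\label{lem:theta}
Let $T'\Rightarrow T$ be a cofibration of exact functors $\calc\to\cald$. Then $T/T'$ is exact, and there is an exact functor $\theta\co\calc^{\Delta[1]}\to\cald$ with $\theta c\simeq T$ and $\theta z\simeq T'\vee T/T'$.
\end{lemma}
\begin{proof}
Let $\theta$ be the pushout of $T\ev_0\Leftarrow T'\ev_0\Rightarrow T'\ev_1$ in the functor quasicategory, so
\[
\theta(X\to Y)=TX\cup_{T'X}T'Y.
\]
It preserves zero objects and pushouts along cofibrations, because the three functors in the span do. For a cofibration from $X\to Y$ to $X'\to Y'$, the induced map factors as
\[
TX\cup_{T'X}T'Y\longrightarrow TX\cup_{T'X}T'Y'\longrightarrow TX'\cup_{T'X'}T'Y'.
\]
The first map is a pushout of $T'Y\rightarrowtail T'Y'$. The second is obtained from \eqref{equ:corner} by applying $-\cup_{T'X'}T'Y'$, so it is a pushout of \eqref{equ:corner}. Hence $\theta$ is exact.

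We have $\theta c\simeq T$, since this is a pushout along an identity. Pasting pushouts of functors on $\caln$ gives natural equivalences
\[
\theta\ell(X)\simeq(TX_0\cup_{T'X_0}T'X_1)\cup_{T'X_1}T'X_2\simeq(T/T')X_0\vee T'X_2,
\]
because $T'X_1$ is a zero object. So $\theta z\simeq T'\vee T/T'$, and $T/T'\simeq\theta\ell\pi^{-1}(-,\ast)$ is exact.
\end{proof}

\begin{theorem}[Additivity for Cofibrations of Exact Functors]\label{thm:functors}
For every invariant $F$ and every cofibration of exact functors $T'\Rightarrow T$, we have
\[
\BF(T)=\BF(T'\vee T/T').
\]
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:natural} and~\ref{lem:theta}, the two sides are $\BF(\theta)\BF(c)$ and $\BF(\theta)\BF(z)$. They agree by Lemma~\ref{lem:key}.
\end{proof}

The next definition isolates what is needed to turn this theorem into a splitting.

\begin{definition}[Decomposition]
A {\it decomposition} of $\cale$ into $\cala$ and $\calb$ consists of exact functors $i,j,f,g$ directed as in \eqref{equ:split}, with
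\[
ji\simeq\Id_\cala,\qquad fg\simeq\Id_\calb,\qquad fi\simeq\ast,\qquad jg\simeq\ast,
\]
and a cofibration of exact functors $ij\Rightarrow\Id_\cale$ whose quotient is naturally equivalent to $gf$. No adjunctions are required.
\end{definition}

\begin{lemma}\label{lem:decomposition}
Let $\Phi$ be as in Lemma~\ref{lem:natural}. Suppose $\Phi(T)=\Phi(T'\vee T/T')$ for all cofibrations of exact functors. Then $\Phi$ inverts $(j,f)\co\cale\to\cala\times\calb$ for every decomposition. The inverse is induced by $\sigma(A,B)=iA\vee gB$.
\end{lemma}
\begin{proof}
The four displayed equivalences give $(j,f)\sigma\simeq\Id$. In the other order we have $\sigma(j,f)\simeq ij\vee gf$, which $\Phi$ takes to the identity by hypothesis.
\end{proof}

\section{Quasicategorical Additivity and Split Exact Sequences}\label{sec:quasi}

We show that every split exact sequence satisfying (C2) is a decomposition, check (C2) for $\cale(\cala,\calc,\calb)$, and prove the main theorem.

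\begin{definition}[Split Exact Sequence, Section~6 of \cite{FP}]\label{def:split}
Let $i\co\cala\to\cale$ and $f\co\cale\to\calb$ be exact functors. Write $\cale/\cala$ for the full sub quasicategory of those $E\in\cale$ with $\Map(iA,E)\simeq\ast$ for all $A$. The sequence is {\it exact} if $fi\simeq\ast$, the functor $i$ is fully faithful, and $f$ restricts to an equivalence $\cale/\cala\to\calb$. It is {\it split exact} if, moreover, $i$ and $f$ have exact right adjoints $j$ and $g$ for which the unit $\Id\Rightarrow ji$ and the counit $fg\Rightarrow\Id$ are equivalences.
\end{definition}

\begin{proposition}\label{prop:split}
A split exact sequence satisfying {\rm(C2)} is a decomposition.
\end{proposition}
\begin{proof}
By adjunction, $E$ lies in $\cale/\cala$ if and only if $jE$ is a zero object. Since $\Map(iA,gB)\simeq\Map(fiA,B)\simeq\ast$, the functor $g$ lands in $\cale/\cala$, and so $jg\simeq\ast$.

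Condition (C2) says that the counit $ij\Rightarrow\Id$ is a cofibration of exact functors. Let $Q$ be its quotient. The exact functor $j$ inverts the counit, so $jQ\simeq\ast$ and $Q$ lands in $\cale/\cala$. The exact functor $f$ annihilates $ij$, so $fQ\simeq f\simeq fgf$. Both $Q$ and $gf$ land in $\cale/\cala$, where $f$ is an equivalence. Hence $Q\simeq gf$.
\end{proof}

\begin{example}[The Standard Sequence]\label{examp:standard}
Let $a\co\cala\to\calc$ and $b\co\calb\to\calc$ be exact functors, for instance inclusions of sub Waldhausen quasicategories. Let $s,t,q\co\Si_2\calc\to\calc$ be the evaluations at $(0,1)$, $(0,2)$, and $(1,2)$. Define $\cale=\cale(\cala,\calc,\calb)$ as the pullback of the Joyal fibration $(s,q)\co\Si_2\calc\to\calc\times\calc$ along $a\times b$. Its objects have the form
\[
E=(A,\ aA\rightarrowtail C\twoheadrightarrow bB,\ B).
\]
A morphism is a cofibration if its components in $\cala$, $\Si_2\calc$, and $\calb$ are cofibrations. Pushouts along cofibrations are formed componentwise. The pushout square is part of the data of an object, as in the model $\cale^{po}$ on which the proof in \cite[Section~4]{FP} is carried out.

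Forgetting the quotient is a fully faithful functor $\Si_2\calc\to\calc^{\Delta[1]}$. Thus $\Map(E,E')$ is
\[
\big(\Map(A,A')\times_{\Map(aA,C')}\Map(C,C')\big)\times_{\Map(bB,bB')}\Map(B,B').
\]
If $E$ is $iA:=(A,\ aA=aA\to\ast,\ \ast)$, this space projects by an equivalence to $\Map(A,A')$. If $E'$ is $gB':=(\ast,\ \ast\to bB'=bB',\ B')$, then the first factor is $\Map(bB,bB')$ by the universal property of the quotient, so the space projects by an equivalence to $\Map(B,B')$. We obtain adjunctions $i\dashv s$ and $q\dashv g$ with $i$ and $g$ fully faithful. The formulas show that $i$ and $g$ are exact and that $qi\simeq\ast$. The objects with $sE\simeq\ast$ form the essential image of $g$. So we have a split exact sequence with $j=s$ and $f=q$, the {\it standard sequence} of \cite{FP}.

For a cofibration $E\rightarrowtail E'$, the map $E\cup_{isE}isE'\to E'$ is an equivalence on subobjects. On total objects it is the cofibration $C\cup_{aA}aA'\rightarrowtail C'$, and on quotients it is the cofibration $B\rightarrowtail B'$. It is therefore a cofibration, and (C2) holds.
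\end{example}

To treat object simplicial sets, we note that the usual comparison of \cite[Section~1.4]{Wald} and \cite[Section~4]{FP} also holds before realization.

\begin{lemma}\label{lem:objects}
The inclusion $\fs^\infty_\bullet\calc\to(\Si_\bullet\calc)_\eq$ is a categorical equivalence.
\end{lemma}
\begin{proof}
On the $k$-th row the inclusion is $\fs^\infty_\bullet$ of the Waldhausen equivalence $\calc\to\calc(k,w)$. By Corollary~\ref{cor:rows}, it suffices to show that naturally equivalent exact functors $T_0,T_1\co\calc\to\cald$ induce the same map on $\fs^\infty_\bullet$ in the Joyal homotopy category.

Let $J$ be the nerve of the groupoid $\{0\cong1\}$, and extend the natural equivalence to $h\co\calc\times J\to\cald$. For $X\in\fs^\infty_n\calc$ and $\zeta\in J_n$, let $\bar\zeta\co N\Ar[n]\to J$ be given by $(x,y)\mapsto\zeta(y)$. The diagram $h\circ(X,\bar\zeta)$ is equivalent to $T_0X$, so it lies in $\fs^\infty_n\cald$. This defines a simplicial map $\fs^\infty_\bullet\calc\times J\to\fs^\infty_\bullet\cald$ with ends $\fs^\infty_\bullet T_0$ and $\fs^\infty_\bullet T_1$. The product with $J$ is a cylinder in the Joyal model structure, so the claim follows.
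\end{proof}

\begin{theorem}[Waldhausen Additivity before Group Completion]\label{thm:main}
Suppose given a decomposition of $\cale$ into $\cala$ and $\calb$. For instance, take any split exact sequence satisfying {\rm(C2)}, or take $\cale=\cale(\cala,\calc,\calb)$ with $(j,f)=(s,q)$. Then $(j,f)$ induces the following.
\begin{enumerate}
\item\label{main:F} A categorical equivalence $F(\Si_\bullet\cale)\to F\big(\Si_\bullet(\cala\times\calb)\big)$, for every invariant $F$.
\item\label{main:core} A categorical equivalence $(\Si_\bullet\cale)_\eq\to(\Si_\bullet\cala)_\eq\times(\Si_\bullet\calb)_\eq$.
\item\label{main:Joyal} A Joyal equivalence $\fs^\infty_\bullet\cale\to\fs^\infty_\bullet\cala\times\fs^\infty_\bullet\calb$.
\item\label{main:partial} An equivalence of monoids $K^\partial(\cale)\to K^\partial(\cala)\times K^\partial(\calb)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The two instances are decompositions by Proposition~\ref{prop:split} and Example~\ref{examp:standard}. By Theorem~\ref{thm:functors} we may apply Lemma~\ref{lem:decomposition} to $\Phi=\BF$, which gives \ref{main:F}. Statement \ref{main:core} is the case $F=(-)_\eq$. It implies \ref{main:Joyal} by Lemma~\ref{lem:objects} and Proposition~\ref{prop:cat}~\ref{cat:Joyal}, and it implies \ref{main:partial} by Lemma~\ref{lem:monoid}.
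\end{proof}

\begin{remark}[Recovering Group Complete Additivity]
Realizing \ref{main:core} gives the Additivity Theorem of \cite{FP}. The $n$-th space of the $K$-theory spectrum is $\bfK(\calc)_n=|([\Si_\bullet]^n\calc)_\eq|$. Realizing \ref{main:F} for $F=\bfK(-)_{n-1}$ shows that $\bfK(\cale)_n\to\bfK(\cala)_n\times\bfK(\calb)_n$ is an equivalence for all $n\ge1$. So the spectrum also splits under (C2) alone. For this group complete consequence one could equally combine Proposition~\ref{prop:split} with the known Additivity Theorem for exact functors.
\end{remark}

\section{Classical Additivity and Split Exact Sequences}\label{sec:classical}

We now turn to Waldhausen categories in the sense of \cite{Wald}. These have a distinguished zero object and a subcategory of weak equivalences, and exact functors preserve both. The diagrams in $S_n\calc$ have the distinguished zero object on the diagonal, and $\fs_n\calc$ is the set of these diagrams. Split exact sequences are defined as in Definition~\ref{def:split}. The standard sequence of $\cale(\cala,\calc,\calb)$ is split exact \cite[Section~2]{FP}, and it satisfies (C2) by the computation in Example~\ref{examp:standard}.

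\begin{theorem}[Classical Additivity before Group Completion]\label{thm:classical}
Consider a split exact sequence of Waldhausen categories that satisfies {\rm(C2)}. Then $\fs_\bullet\cale\to\fs_\bullet\cala\times\fs_\bullet\calb$ is a Joyal equivalence, and
\[
NwS_\bullet\cale\longrightarrow NwS_\bullet\cala\times NwS_\bullet\calb
\]
is a categorical equivalence.
\end{theorem}
\begin{proof}
The nerve of a category with cofibrations $\calc$ is a Waldhausen quasicategory, and there are natural inclusions
\[
\fs_\bullet\calc\longrightarrow N(S_\bullet\calc)_{\mathrm{iso}}\longrightarrow(\Si_\bullet N\calc)_\eq.
\]
The first is a categorical equivalence by the proof of Lemma~\ref{lem:objects}, whose homotopy keeps the distinguished zero object on the diagonal. The second is in each degree the nerve of an equivalence of groupoids. By Theorem~\ref{thm:main}~\ref{main:core}, the map $\fs_\bullet(j,f)$ is therefore a Joyal equivalence for every decomposition of categories with cofibrations. Together with Proposition~\ref{prop:split}, this proves the first claim.

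For a Waldhausen category $\calc$, let $\calc_k\subseteq\calc^{[k]}$ be full on the strings of weak equivalences. By the gluing axiom, the vertexwise cofibrations make $\calc_k$ a category with cofibrations. The $k$-th row of $NwS_\bullet\calc$ is $\fs_\bullet\calc_k$. Since $i,j,f,g$ preserve weak equivalences, applying the decomposition of $\cale$ vertexwise gives a decomposition of $\cale_k$ into $\cala_k$ and $\calb_k$. So the second map is a Joyal equivalence on every row, and Corollary~\ref{cor:rows} applies.
\end{proof}

The one condition we have kept is needed even after group completion.

\begin{theorem}[Failure of Additivity without (C2)]\label{thm:counter}
There is a split exact sequence of Waldhausen categories, with the isomorphisms as weak equivalences, which satisfies {\rm(C1)} and {\rm(C3)}, and for which $K(j,f)\co K(\cale)\to K(\cala)\times K(\calb)$ is not an equivalence.
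\end{theorem}
\begin{proof}
{\bf The Sequence.} Let $\cale$ be the category of diagrams of finite pointed sets
\[
X=\big(X_L\xleftarrow{\ l\ }X_E\xrightarrow{\ r\ }X_R\big).
\]
We think of $X$ as a bipartite graph in which the edge $x\in X_E$ has ends $l(x)$ and $r(x)$. A cofibration is a levelwise injection $X\subseteq Y$ with the following property: every $y\in Y_E$ with $l(y)\in X_L\setminus\ast$ and $r(y)\in X_R\setminus\ast$ lies in $X_E$. This class contains the isomorphisms and the maps out of $\ast$, and it is closed under composition. The property says that each edge of $Y$ outside $X$ has an end which is a base point or lies outside $X$. This persists under pushout along any map $X\to X'$. So $\cale$ is a Waldhausen category.

Let $\cala$ be the category of finite pointed sets, with the injections as cofibrations. Let $\calb$ be the category of maps $B_E\to B_R$ of finite pointed sets, with the levelwise injections as cofibrations. Define exact functors
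\begin{align*}
iA&=(A\leftarrow\ast\to\ast),&jX&=X_L,\\
gB&=(\ast\leftarrow B_E\to B_R),&fX&=(X_E\to X_R).
\end{align*}
Then $i\dashv j$ and $f\dashv g$, with $ji=\Id$, $fg=\Id$, and $fi=\ast$. The category $\cale/\cala$ consists of the $X$ with $X_L=\ast$. So the sequence is split exact. Condition (C1) holds because $(ijX)_R=\ast$, and (C3) holds for finite pointed sets.

{\bf A Cocycle.} For a $2$-simplex of $\fs_\bullet\cale$ with underlying cofibration $X\subseteq Y$, put
\[
\varepsilon(X\subseteq Y)=\#\{y\in Y_E\mid l(y)\in X_L\setminus\ast,\ r(y)\in Y_R\setminus X_R\}.
\]
Consider a $3$-simplex $X\subseteq Y\subseteq Z$, and call $X\setminus\ast$, $Y\setminus X$, and $Z\setminus Y$ the layers $1$, $2$, and $3$. Let $n_{ab}$ be the number of edges of $Z$ with left end in layer $a$ and right end in layer $b$. The values of $\varepsilon$ on the faces $d_0,d_1,d_2,d_3$ are, in this order,
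\begin{align*}
\varepsilon(Y/X\subseteq Z/X)&=n_{23},&\varepsilon(Y\subseteq Z)&=n_{13}+n_{23},\\
\varepsilon(X\subseteq Z)&=n_{12}+n_{13},&\varepsilon(X\subseteq Y)&=n_{12}.
\end{align*}
The last equation uses that $Y\subseteq Z$ is a cofibration, so that all edges counted by $n_{12}$ lie in $Y$. The alternating sum vanishes. Hence $\varepsilon$ defines a class in $H^2(\fs_\bullet\cale;\mathbb Z)$.

{\bf The Class is Nonzero.} Let $\Gamma=(S^0=S^0=S^0)$ be the graph with a single edge, and let $\Gamma_L=(S^0\leftarrow\ast\to\ast)$ and $\Gamma_R=(\ast\leftarrow\ast\to S^0)$ be its two ends. Put $Q=(\ast\leftarrow S^0\to\ast)$. We have $2$-simplices
\begin{align*}
\tau_1&=(\Gamma_L\rightarrowtail\Gamma\twoheadrightarrow\Gamma/\Gamma_L),&\tau_2&=(\Gamma_R\rightarrowtail\Gamma/\Gamma_L\twoheadrightarrow Q),\\
\tau_3&=(\Gamma_R\rightarrowtail\Gamma\twoheadrightarrow\Gamma/\Gamma_R),&\tau_4&=(\Gamma_L\rightarrowtail\Gamma/\Gamma_R\twoheadrightarrow Q).
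\end{align*}
Both $\tau_1+\tau_2$ and $\tau_3+\tau_4$ have boundary $[\Gamma_L]+[\Gamma_R]+[Q]-[\Gamma]$, so their difference is a cycle. The cocycle $\varepsilon$ is $1$ on $\tau_1$ and $0$ on the other three. Thus $[\varepsilon]\ne0$.

{\bf Conclusion.} The functor $(j,f)$ has the exact section $\sigma(A,B)=(A\leftarrow B_E\to B_R)$, in which $l$ is the zero map. Clearly $\sigma^*\varepsilon=0$. So $\fs_\bullet\sigma$ is not a weak homotopy equivalence, and hence neither is $\fs_\bullet(j,f)$. These simplicial sets are connected, and their loop spaces are the $K$-theory spaces, because the weak equivalences are the isomorphisms. So $K(j,f)$ is not an equivalence.
\end{proof}

Taking nerves gives the same counterexample for Waldhausen quasicategories.

We close the section with an application to unstable $K$-theory. For a ring $\Lambda$, let $K^\partial(\Lambda)$ be the partial $K$-theory of the category of finitely generated projective left $\Lambda$-modules, with the split injections as cofibrations. Clausen and Jansen \cite{CJ} attach to each such module $V$ its reductive Borel--Serre category $\RBS(V)$, whose objects are the splittable flags in $V$. Jansen \cite[Section~7]{Jansen} proves, for every ring, that
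\begin{equation}\label{equ:Jansen}
K^\partial(\Lambda)\simeq\coprod_{[V]}|\RBS(V)|,
\end{equation}
where the summand indexed by the isomorphism class $[V]$ is the component of $V$.

\begin{corollary}[Unstable $K$-Theory of Triangular Matrix Rings]
Let $R$ and $R'$ be rings, $M$ an $R$-$R'$-bimodule, and $\Lambda=\left(\begin{smallmatrix}R&M\\0&R'\end{smallmatrix}\right)$. Then base change is an equivalence $K^\partial(\Lambda)\to K^\partial(R')\times K^\partial(R)$. For every finitely generated projective $\Lambda$-module $V$ we have
\[
|\RBS(V)|\simeq|\RBS(R'\otimes_\Lambda V)|\times|\RBS(R\otimes_\Lambda V)|.
\]
\end{corollary}
\begin{proof}
Let $e,e'\in\Lambda$ be the diagonal idempotents belonging to $R$ and $R'$, and put
\[
i=\Lambda e'\otimes_{R'}-,\qquad j=R'\otimes_\Lambda-,\qquad f=R\otimes_\Lambda-,\qquad g=\Lambda e\otimes_R-.
\]
These additive functors preserve finitely generated projective modules, so they are exact for the split injections. They satisfy $ji\cong\Id$, $fg\cong\Id$, $fi\cong0$, and $jg\cong0$. The kernel of $\Lambda\to R$ is $\Lambda e'\cong\Lambda e'\otimes_{R'}R'$ as a $\Lambda$-bimodule, and $R\cong\Lambda e\otimes_RR$. Tensoring with $V$ gives a natural exact sequence
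\[
0\to ijV\to V\to gfV\to0,
\]
which splits because $gfV$ is projective. For a cofibration $V\to V\oplus V''$, the map \eqref{equ:corner} is the split injection $V\oplus ijV''\to V\oplus V''$. So we have a decomposition, and the first claim is Theorem~\ref{thm:main}~\ref{main:partial}. The second follows from \eqref{equ:Jansen} by passing to components.
\end{proof}

The group complete version is classical \cite{BK}. The unstable statement fails for $BGL(V)$ and for its plus constructions. Indeed, for $R=R'=M=\mathbb F_2$ and $V=\Lambda$, the group $GL(V)$ has order $2$, while the two groups on the right are trivial.

\section{The Universal Property of Partial $K$-Theory}\label{sec:universal}

In this section we use Theorem~\ref{thm:main}~\ref{main:F} to impose Additivity on an invariant in the universal way. Let $\mathrm{Inv}^\times$ be the full sub quasicategory of $\cals^{N\QW}$ on the invariants that preserve finite products, including the empty one.

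\begin{definition}[Extension Splitting]
An invariant $F\in\mathrm{Inv}^\times$ is {\it extension splitting} if $F(s,q)\co F(\Si_2\calc)\to F(\calc)\times F(\calc)$ is an equivalence for all $\calc$. We do not require $\pi_0F(\calc)$ to be a group.
\end{definition}

\begin{lemma}\label{lem:Segal}
If $F$ is extension splitting, then $F(\Si_\bullet\calc)$ is a monoid for every $\calc$.
\end{lemma}
\begin{proof}
Consider the functor $\sigma\co\cald\times\cald\to\Si_2\cald$ of Lemma~\ref{lem:decomposition} for the standard sequence. Since $(s,q)\sigma\simeq\Id$, the map $F(\sigma)$ is an equivalence. Since $t\sigma\simeq(s\vee q)\sigma$, it follows that $F(t)\simeq F(s\vee q)$. A cofibration of exact functors $T'\Rightarrow T$ with values in $\cald$, together with its quotient, defines an exact functor to $\Si_2\cald$. Hence $F(T)\simeq F(T'\vee T/T')$. By Lemma~\ref{lem:decomposition}, $F$ inverts $(j,f)$ for every decomposition.

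Now let $n\ge2$. Let $j\co\Si_n\calc\to\Si_1\calc$ and $f\co\Si_n\calc\to\Si_{n-1}\calc$ be the restrictions to $\{0,1\}$ and $\{1,\dots,n\}$. Let $i$ and $g$ be induced by the retractions $\min(-,1)$ and $\max(-,1)$ of $[n]$ onto these subsets. Then $ji=\Id$, $fg=\Id$, $fi\simeq\ast$, and $jg\simeq\ast$. The inequalities
\[
\min(-,1)\le\Id\le\max(-,1),\qquad\min(-,1)\le\mathrm{const}_1\le\max(-,1)
\]
give a square of functors with rows $ij\Rightarrow\Id$ and $\ast\Rightarrow gf$. Evaluate it at $X$. In position $(0,y)$ with $y\ge1$ it is the pushout square that exhibits $X(1,y)$ as $X(0,y)/X(0,1)$. In every other position its two vertical maps are equivalences. So the square is a pushout.

Let $X\rightarrowtail X'$ be a cofibration. For $X\cup_{ijX}ijX'\to X'$, the map \eqref{equ:latching} is an equivalence when $y=1$, and it agrees with the corresponding map for $X\to X'$ when $y\ge2$. Thus we have a decomposition, and
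\[
F(\Si_n\calc)\xrightarrow{\ \simeq\ }F(\Si_1\calc)\times F(\Si_{n-1}\calc).
\]
The Segal condition follows by induction, and $F(\Si_0\calc)\simeq F(\ast)\simeq\ast$.
\end{proof}

For $F\in\mathrm{Inv}^\times$, define
\[
F^\partial(\calc):=\big(\LL F(\Si_\bullet\calc)\big)_1.
\]
The unit of $\LL$ gives a map $\eta_F\co F\simeq F\circ\Si_1\to F^\partial$, natural in $F$.

\begin{theorem}[Universal Extension Splitting Invariant]
For every $F\in\mathrm{Inv}^\times$, the functor $F^\partial$ is an extension splitting invariant. For every extension splitting invariant $G$, composition with $\eta_F$ is an equivalence
\[
\Map(F^\partial,G)\xrightarrow{\ \simeq\ }\Map(F,G).
\]
\end{theorem}
\begin{proof}
The simplicial space $F(\Si_\bullet\calc)$ is reduced, so Lemma~\ref{lem:monoid} shows that $F^\partial$ lies in $\mathrm{Inv}^\times$. It is extension splitting by the same lemma and Theorem~\ref{thm:main}~\ref{main:F}. By Lemma~\ref{lem:Segal}, $\eta_G$ is an equivalence whenever $G$ is extension splitting. Hence the essential image of $(-)^\partial$ consists exactly of the extension splitting invariants, and $\eta_{F^\partial}$ is an equivalence.

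An endofunctor $L$ with a transformation $\eta\co\Id\Rightarrow L$ is a reflection onto its essential image as soon as $\eta L$ and $L\eta$ are equivalences \cite[Proposition~5.2.7.4]{HTT}. So it remains to show that $(\eta_F)^\partial$ is an equivalence.

Fix $\calc$ and put $W_{m,n}=F(\Si_m\Si_n\calc)$. Let $\LL_1$ and $\LL_2$ denote $\LL$ applied in the variables $m$ and $n$ respectively. The value of $(\eta_F)^\partial$ at $\calc$ is the component in bidegree $(1,1)$ of the map
\begin{equation}\label{equ:double}
\LL_2W\longrightarrow\LL_2\LL_1W
\end{equation}
induced by the unit $W\to\LL_1W$.

Call a bisimplicial space a {\it double monoid} if it is a monoid in each variable. We have $(\LL_1W)_{m,\bullet}\simeq F^\partial(\Si_\bullet\calc)^m$, which is a monoid by Lemma~\ref{lem:Segal}. So $\LL_1W$ is a double monoid, and so is $\LL_2\LL_1W\simeq\LL_1W$. By Proposition~\ref{prop:flip}, $W$ is equivalent to its transpose, so $\LL_2W$ is a double monoid as well. For any double monoid $M$, the universal properties of $\LL_1$ and $\LL_2$ identify both $\Map(\LL_2\LL_1W,M)$ and $\Map(\LL_2W,M)$ with $\Map(W,M)$, compatibly with \eqref{equ:double}. By the Yoneda Lemma, \eqref{equ:double} is an equivalence.
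\end{proof}

The case $F=(-)_\eq$ reads as follows.

\begin{corollary}[Universal Property of Partial $K$-Theory]\label{cor:universal}
The map $(-)_\eq\to K^\partial$ is initial among the maps from $(-)_\eq$ to extension splitting invariants.
\end{corollary}

\section{Appendix 1: Comparison of the Two Subdivisions}\label{sec:appendix1}

We supply the horn fillings needed in Lemma~\ref{lem:key}, using Notation~\ref{not:subdivision}.

\begin{proof}[Proof of Proposition~\ref{prop:anodyne}]
{\bf Reduction to a Simplex.} Consider the monomorphisms $K\to K'$ for which
\begin{equation}\label{equ:relative}
\sd K'\cup_{\sd K}PK\longrightarrow PK'
\end{equation}
is inner anodyne. Since $\sd$ and $P$ preserve colimits, this class is closed under coproducts, pushouts, and transfinite composites. It suffices to show that it contains each $\partial\Delta[n]\to\Delta[n]$, for then it contains $\emptyset\to K$ for every $K$.

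A simplex of $P\Delta[n]=N\Ar[n]$ is a chain $p_0\le\dots\le p_m$ with $p_k=(a_k,b_k)$. The map $u$ identifies $\sd\Delta[n]$ with the subcomplex $U$ of chains with $a_m\le b_0$. The {\it support} of a chain is the set of all its coordinates $a_k$ and $b_k$. Let $D$ be the subcomplex of chains whose support is not all of $[n]$.

The boundary $\partial\Delta[n]$ is the colimit of the faces $\Delta[I]$ for $\emptyset\ne I\subsetneq[n]$. A chain lies in $P\Delta[I]$ exactly when $I$ contains its support, so there is a least such $I$ for each chain in $D$. It follows that $P\partial\Delta[n]=D$, and likewise $\sd\partial\Delta[n]=U\cap D$. Thus \eqref{equ:relative} is the inclusion $U\cup D\subseteq N\Ar[n]$.

{\bf Pairing the Missing Simplices.} Call a nondegenerate chain $\tau=(p_0<\dots<p_m)$ {\it missing} if it is not in $U\cup D$, that is, if it has full support and $a_m>b_0$. For such a chain let $r$ be the least index with $a_r>b_0$. Then $r\ge1$. Define the {\it pivot} of $\tau$ to be $v(\tau)=(b_0,b_r)$. Since $a_{r-1}\le b_0<a_r\le b_r$, we have
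\[
p_{r-1}\le v(\tau)<p_r\qquad\text{and}\qquad p_0<v(\tau).
\]
Call $\tau$ {\it complete} if it contains its pivot. In that case $v(\tau)=p_{r-1}$ and $0<r-1<m$.

Inserting or deleting the pivot changes neither the first vertex of the chain, nor its first vertex with first coordinate greater than $b_0$. So it does not change the pivot. It does not change the support either, since $b_0$ and $b_r$ are coordinates of these two vertices. Deleting the pivot is therefore a bijection from the complete missing chains to the incomplete ones. We call corresponding chains {\it partners}.

{\bf Filling the Horns.} Order the complete missing chains by increasing dimension. Within each dimension, order them by lexicographically decreasing pivot, and break ties arbitrarily. We adjoin them to $U\cup D$ in this order, each together with its partner. We claim that when $\tau$ is reached, every face $\tau'=d_k\tau$ with $k\ne r-1$ is already present.

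This is clear if $\tau'$ is not missing. If $\tau'$ is missing and complete, it has smaller dimension and came earlier. Suppose that $\tau'$ is missing and incomplete. The second coordinate of its first vertex is at least $b_0$. If it equals $b_0$, then the first vertex of $\tau'$ with first coordinate greater than $b_0$ is at least $p_r$. Hence $v(\tau')\ge v(\tau)$ lexicographically. Equality is impossible, since $\tau'$ contains $v(\tau)$ but not $v(\tau')$. So the partner of $\tau'$ has the same dimension as $\tau$ and a greater pivot. It came earlier, and $\tau'$ came with it. This proves the claim.

Neither $\tau$ nor its partner $d_{r-1}\tau$ has been adjoined before. By induction, each stage is therefore a subcomplex, obtained from the previous one by a pushout of the inner horn inclusion $\Lambda^{r-1}[m]\subseteq\Delta[m]$. After finitely many stages we reach $N\Ar[n]$.
\end{proof}

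\section{Appendix 2: Symmetry of the Iterated $S_\bullet$ Construction}\label{sec:appendix2}

The following is well known for categories with cofibrations, see \cite[Section~1.1]{Wald}. We use it only in Section~\ref{sec:universal}, and we include the argument for quasicategories.

\begin{proposition}\label{prop:flip}
Exchanging the factors of $\Ar[m]\times\Ar[n]$ gives an isomorphism $\Si_m\Si_n\calc\cong\Si_n\Si_m\calc$ in $\QW$, natural in $[m]$ and $[n]$.
\end{proposition}
\begin{proof}
Let $Q$ be a finite poset and $V$ a $Q$-shaped diagram in a Waldhausen quasicategory. Call $V$ {\it cofibrant} if, for each $p\in Q$, the colimit $L_pV$ over $Q_{<p}$ exists and $L_pV\to V(p)$ is a cofibration. Enlarging a downward closed subset by one element $p$ changes the colimit by a pushout of this cofibration \cite[Proposition~4.4.2.2]{HTT}. So for a cofibrant diagram, the colimits over downward closed subsets exist and are preserved by exact functors, and inclusions of such subsets induce cofibrations.

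Put $\langle n\rangle=\{1,\dots,n\}$. For a $Q$-shaped diagram $V$ in $\Si_n\calc$, let $\bar V$ be the diagram on $Q\times\langle n\rangle$ with $\bar V(p,y)=V(p)(0,y)$. We claim that $V$ is cofibrant if and only if $\bar V$ is. Let $p\in Q$ be maximal. By induction on $|Q|$ we may assume that both diagrams are cofibrant over $Q\setminus\{p\}$. The elements strictly below $(p,y)$ form the union of $Q_{<p}\times\langle y\rangle$ and $Q_{\le p}\times\langle y-1\rangle$. Therefore
\[
L_{(p,y)}\bar V\simeq(L_pV)(0,y)\cup_{(L_pV)(0,y-1)}V(p)(0,y-1).
\]
By \eqref{equ:latching}, the conditions on $\bar V$ at the points $(p,y)$ say precisely that $L_pV\to V(p)$ is a cofibration in $\Si_n\calc$. This proves the claim.

It follows that a diagram $X\co N\Ar[m]\times N\Ar[n]\to\calc$ lies in $\Si_m\Si_n\calc$ if and only if the following hold.
\begin{enumerate}
\item\label{flip:a} Each $X(p,-)$ lies in $\Si_n\calc$, and each $X(-,p')$ lies in $\Si_m\calc$.
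\item\label{flip:b} The diagram $(x,y)\mapsto X((0,x),(0,y))$ on $\langle m\rangle\times\langle n\rangle$ is cofibrant.
\end{enumerate}
Necessity follows from the exactness of the evaluation functors and from the claim. Conversely, \ref{flip:a} makes $X$ a diagram in $\Si_n\calc$ with the required zero objects and pushout squares. By \ref{flip:b} and the claim, its top row consists of cofibrations. The other horizontal maps are pushouts of these.

Applying the claim twice, we see that a morphism in $\Si_m\Si_n\calc$ is a cofibration if and only if the associated diagram on $[1]\times\langle m\rangle\times\langle n\rangle$ is cofibrant. The descriptions of the objects and of the cofibrations are both symmetric in the two variables.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barwick} C.~Barwick, \emph{On the algebraic $K$-theory of higher categories}, J. Topol. \textbf{9} (2016), 245--347.

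\bibitem{BK} A.~J. Berrick and M.~E. Keating, \emph{The $K$-theory of triangular matrix rings}, Contemp. Math. \textbf{55} (1986), 69--74.

\bibitem{BGT} A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem{CJ} D.~Clausen and M.~\O. Jansen, \emph{The reductive Borel--Serre compactification as a model for unstable algebraic $K$-theory}, arXiv:2108.01924.

\bibitem{FP} T.~M. Fiore and M.~Pieper, \emph{Waldhausen Additivity: classical and quasicategorical}, J. Homotopy Relat. Struct. \textbf{14} (2019), 109--197. Section numbers refer to the preprint arXiv:1207.6613.

\bibitem{Fisher} W.~Fisher, \emph{Exchange theorems and coherent duality in six functors}, arXiv:2607.12123.

\bibitem{Grayson} D.~R. Grayson, \emph{The additivity theorem in algebraic $K$-theory}, Doc. Math. \textbf{16} (2011), 457--464.

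\bibitem{HLS} F.~Hebestreit, A.~Lachmann, and W.~Steimle, \emph{The localisation theorem for the $K$-theory of stable $\infty$-categories}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{154} (2024).

\bibitem{Jansen} M.~\O. Jansen, \emph{Unstable algebraic $K$-theory: homological stability and other observations}, arXiv:2405.02065.

\bibitem{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. \textbf{431} (2007), 277--326.

\bibitem{LZ} Y.~Liu and W.~Zheng, \emph{Gluing restricted nerves of $\infty$-categories}, arXiv:1211.5294.

\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{McCarthy} R.~McCarthy, \emph{On fundamental theorems of algebraic $K$-theory}, Topology \textbf{32} (1993), 325--328.

\bibitem{Quillen} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

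\bibitem{RS} G.~Raptis and W.~Steimle, \emph{The span-squares adjunction}, arXiv:2606.10052.

\bibitem{Rezk} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem{SS} M.~Sarazola and B.~T. Shapiro, \emph{Additivity and fiber sequences for combinatorial $K$-theory}, arXiv:2107.07701.

\bibitem{Wald} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\bibitem{Yuan} A.~Yuan, \emph{Integral models for spaces via the higher Frobenius}, J. Amer. Math. Soc. \textbf{36} (2023), 107--175.

\end{thebibliography}

\end{document}
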